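\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\inv}{^{-1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Simple torsion free quantum group modules via determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the classification of simple torsion free
  modules with finite dimensional weight spaces over a quantum group
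  $U_q(\g)$. It applies to every simple Lie algebra $\g$ and every
  $q\in\C^*$ that is not a root of unity. In types $A$ and $C$ we
  recover the modules found by Pedersen for transcendental $q$. His
  list has to be enlarged by a family in type $B$, which we determine.
  The whole classification is read off from the zeros of the
  determinants of the Chevalley generators.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $U$ be the quantized enveloping algebra of a complex simple Lie
algebra $\g$ at a parameter $q\in\C^*$ which is not a root of unity.
Our subject is the simple $U$-modules that are sums of finite
dimensional weight spaces. For $\g$ itself, Fernando~\cite{F} reduced
their classification to that of the torsion free modules, and
Mathieu~\cite{M} obtained all of the latter by twisting localizations
of highest weight modules. Pedersen transferred both steps to $U$, for
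$\g$ not of type $G_2$. The reduction is~\cite[Theorem~2.23]{P1}. The
classification of the simple torsion free modules, for transcendental
$q$, is the main result of~\cite{P2}, and it is this result that we
reprove. The type $A$ modules with one dimensional weight spaces had
been found in~\cite{FHW}.

The statement needs one correction. According to~\cite{P2}, torsion
free modules occur only in types $A$ and $C$. This is false: they also
occur in type $B_n$, and for $n=2$ they form a second family for
$\mathfrak{sp}_4$. Remark~\ref{rem:error} locates the error. The list
of types $A$, $B$, $C$ is not new. Futorny and Liu obtain it for their
version of the quantum group in a study of Gelfand--Kirillov
dimension~\cite[Theorem~6.1]{FL}. We do not know of an earlier
classification of the modules in type $B$.

The argument of~\cite{P2} uses coherent families, the Jantzen sum
formula, and commutation formulas for root vectors worked out type by
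type. For integral weights it appeals to Mathieu's classification
through a comparison of quantum and classical characters, which is why
$q$ has to be transcendental. We need none of these. The twists of a
localized module are parametrized by a torus, and on this torus the
determinants of $E_i$ and $F_i$ are Laurent polynomials. The relations
$E_iF_j=F_jE_i$ force their zero sets to be unions of cosets of
subtori, which we call walls. The $\mathfrak{sl}_2$ Casimir elements
show that the Weyl group permutes the directions of the walls. These
two facts lead to the possible Dynkin diagrams, the highest weights
and the torsion free twists.

Several ingredients are borrowed. Twisted localization is
Mathieu's~\cite{M}, and its quantum form is due to Pedersen. The
determinant of $E_\beta F_\beta$ as a function of the twist appears
in~\cite{M} and in~\cite[Theorem~5.8]{P2}. Lemma~\ref{lem:reflect} is
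part of~\cite[Proposition~5.10]{P2}, and the tensor product argument in
Proposition~\ref{prop:exist} is also taken from these two papers. The
oscillator representations are versions of those of Hayashi~\cite{H}
and, in type $B$, of Kuniba and Okado~\cite{KO}. The identity behind
Lemma~\ref{lem:walls} is a relative of the consistency equations for
twisted generalized Weyl algebras~\cite{FH}. Hartwig and
Rosso~\cite{HR} solved those over polynomial rings by following the
orbit of an irreducible factor and reducing to rank two, and we use
the same idea.

\subsection{Main results}

The classification is Theorem~\ref{thm:main}. Simple torsion free
modules exist precisely in types $A$, $B$ and $C$. Each is a twist of
the localization of a simple highest weight module $L(\lambda)$ with
$\lambda$ as in Definition~\ref{def:basic}, and the theorem says
exactly which twists are simple and torsion free. It
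contains~\cite[Corollary~8.15, Theorems~9.8 and~10.7]{P2} and the
corrected form of~\cite[Corollary~8.18]{P2}. As in~\cite{P2}, a module
may occur more than once in the list.

Section~\ref{sec:ore} constructs the twists from a grading, without
formulas. Section~\ref{sec:walls} studies the walls, and
Section~\ref{sec:types} uses them to exclude types $D$, $E$, $F$ and
$G$. Section~\ref{sec:hw} finds the highest weights. As a by-product,
not needed for the main theorem, it classifies all admissible simple
highest weight modules (Theorem~\ref{thm:adm}).
Section~\ref{sec:main} finishes the proof. No result
of~\cite{F,M,P1,P2} is used.

\subsection{Notation}

We let $\N=\{0,1,\dots\}$. Let $Q$ be the root lattice, $W$ the Weyl
group and $(\cdot|\cdot)$ the invariant form with $(\alpha|\alpha)=2$
for short roots. A \emph{numbering} $\alpha_1,\dots,\alpha_n$ of the
simple roots is always one in which each $\alpha_j$ with $j>1$ is
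adjacent to an earlier root. Any simple root can come first. Put
$d_i=(\alpha_i|\alpha_i)/2$ and $q_i=q^{d_i}$. The lattice
$Q^*=\operatorname{Hom}(Q,\Z)$ contains
$\alpha_i^\vee=(\alpha_i|\cdot)/d_i$, and $W$ acts on it by
$s_ih=h-h(\alpha_i)\alpha_i^\vee$. Put
$a_{ij}=\alpha_i^\vee(\alpha_j)$.

The $Q$-graded $\C$-algebra $U$ has generators $E_i,F_i,K_i^{\pm1}$
and the relations of~\cite[4.3]{J}. The $E_i$ and $F_i$ are the
\emph{Chevalley generators}. Let $T_i$ and $T_w$ be the braid
automorphisms of~\cite[Chapter~8]{J}. If $\beta=w\alpha_i$ is
positive, then $E_\beta=T_w(E_i)$ and $F_\beta=T_w(F_i)$ are
\emph{root vectors}. Put $K_\beta=T_w(K_i)$ and $q_\beta=q_i$. The
Casimir element
\begin{equation}\label{eq:cas}
  \begin{aligned}
  C_\beta&=(q_\beta-q_\beta\inv)^2F_\beta E_\beta
    +q_\beta K_\beta+q_\beta\inv K_\beta\inv\\
  &=(q_\beta-q_\beta\inv)^2E_\beta F_\beta
    +q_\beta\inv K_\beta+q_\beta K_\beta\inv
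  \end{aligned}
\end{equation}
commutes with $E_\beta$ and $F_\beta$. We write $C_i=C_{\alpha_i}$.

\subsection{Basic definitions}

A weight is a character $\lambda$ of
$\C[K_1^{\pm1},\dots,K_n^{\pm1}]$. For $\nu\in Q$ we define
\begin{gather*}
  (\lambda+\nu)(K_j)=q^{(\nu|\alpha_j)}\lambda(K_j),\qquad
  (s_i.\lambda)(K_j)=(q_i\lambda(K_i))^{-a_{ij}}\lambda(K_j),\\
  A(\lambda)=\{i\mid\lambda(K_i)\notin\pm q_i^{\N}\}.
\end{gather*}
A nonzero weight vector killed by all $E_i$ is \emph{singular}. The
simple module generated by a singular vector $v_\lambda$ of weight
$\lambda$ is denoted by $L(\lambda)$.

\begin{defn}
  Let $M$ be a $U$-module which is a sum of finite dimensional weight
  spaces. It is \emph{torsion free} if all root vectors act
  injectively. It is \emph{admissible} if its weights lie in one set
  $\lambda+Q$ and their multiplicities are bounded.
\end{defn}

Besides the triangular decomposition and the coproduct, we use four
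standard facts.
\begin{itemize}
\item[(F1)] $U$ is a noetherian domain~\cite[1.7--1.8]{DK}. It
  therefore has a division ring of fractions $\mathcal K$.
\item[(F2)] $T_i\inv(F_i)=-E_iK_i$, and $T_i(F_j)$ is a polynomial in
  $F_i,F_j$ if $j\ne i$~\cite[8.14]{J}.
\item[(F3)] If $v\neq0$, $E_\beta v=0$, $K_\beta v=xv$ and some power
  of $F_\beta$ kills $v$, then
  $x\in\pm q_\beta^{\N}$~\cite[Chapter~2]{J}.
\item[(F4)] $L(\lambda)$ is finite dimensional if and only if
  $A(\lambda)=\emptyset$~\cite[5.2, 5.10]{J}.
\end{itemize}

\section{Ore localization and twists}\label{sec:ore}

\begin{lemma}\label{lem:ore}
  Let $x$ be a root vector and $u\in U$.
  \begin{enumerate}
  \item The element $u$ is a sum of eigenvectors of the automorphism
    $\gamma(y)=x\inv yx$ of $\mathcal K$, with eigenvalues in $q^\Z$.
  \item There is an $r\in\N$ such that $x^ku\in Ux^{k-r}$ for all
    $k\ge r$.
  \end{enumerate}
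  In particular, the vectors of a $U$-module that are killed by a
  power of $x$ form a submodule, its \emph{$x$-torsion}.
\end{lemma}
\begin{proof}
  Applying an automorphism of $U$, we may take $x=F_i$. Both
  properties pass to sums and products, so let $u$ be a generator.
  The elements $K_j^{\pm1}$, $F_i$ and $E_j$ $(j\ne i)$ are
  eigenvectors. Since $(\gamma-1)E_i$ is a combination of
  $F_i\inv K_i$ and $F_i\inv K_i\inv$, the operator
  $(\gamma-1)(\gamma-q_i^2)(\gamma-q_i^{-2})$ kills $E_i$. For
  $j\neq i$ the $q$-binomial theorem turns the Serre relation into
  $\prod_{s=0}^{-a_{ij}}(\gamma-q_i^{a_{ij}+2s})F_j=0$. These
  polynomials have distinct roots, which proves (1). By (1) the
  elements $x^kux^{-k}$, $k\in\N$, span a finite dimensional space.
  They thus lie in a single $Ux^{-r}$, which proves (2).
\end{proof}

Fix a numbering and put
\[
  \beta_j=s_1\cdots s_{j-1}\alpha_j,\qquad
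  F_{\beta_j}=T_1\cdots T_{j-1}(F_j),\qquad
  \Sigma=\{\beta_1,\dots,\beta_n\}.
\]
As $\beta_j\in\alpha_j+\sum_{i<j}\N\alpha_i$, the set $\Sigma$ is a
basis of $Q$. The $F_{\beta_j}$ commute up to powers of $q$. Indeed,
for $i<j$ the automorphism $(T_1\cdots T_i)\inv$ sends $F_{\beta_i}$ to
$-E_iK_i$, and $F_{\beta_j}$ to a homogeneous polynomial in
$F_{i+1},\dots,F_j$, by (F2).

Let $\T=(\C^*)^n$. For $\nu=\sum\nu_j\beta_j\in Q$, $z\in\C^*$,
$b\in\T$ and $h\in Q^*$ put
\[
  F^\nu=F_{\beta_1}^{\nu_1}\cdots F_{\beta_n}^{\nu_n},\qquad
  z^\nu=(z^{\nu_1},\dots,z^{\nu_n})\in\T,\qquad
  b^h=\prod_j b_j^{h(\beta_j)}\in\C^*.
\]
Then $F^\nu$ has degree $-\nu$, we have $(z^\nu)^h=z^{h(\nu)}$, and the
subgroup $q^Q$ is Zariski dense in $\T$.

Let $U_\Sigma\subset\mathcal K$ be generated by $U$ and the
$F_{\beta_j}\inv$. By Lemma~\ref{lem:ore}(2) its elements are the
$(F^\nu)\inv u$ with $\nu\in\N\Sigma$ and $u\in U$, so it is an Ore
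localization of $U$. For a $U$-module $P$ put
$P_\Sigma=U_\Sigma\otimes_UP$.

The conjugations $y\mapsto F_{\beta_j}\inv yF_{\beta_j}$ commute with
each other. By Lemma~\ref{lem:ore}(1) they are diagonalizable on
$U_\Sigma$, and their joint eigenspaces form a $\Z^n$-grading of this
algebra. For $b\in\T$ let $\phi_b$ multiply the eigenspace with
eigenvalues $(q^{k_1},\dots,q^{k_n})$ by $b_1^{k_1}\cdots b_n^{k_n}$.
This is an action of $\T$ by automorphisms preserving the
$Q$-grading. Each $\phi_b(u)$ is a Laurent polynomial in $b$, and
\begin{equation}\label{eq:phi}
  \phi_b(u)F^\nu=F^\nu\phi_{q^\nu b}(u),\qquad
  \phi_b(K_i)=b^{-d_i\alpha_i^\vee}K_i .
\end{equation}
By density of $q^Q$, the map $\phi_b$ is the one denoted by
$\phi_{F_\Sigma,\mathbf b}$ in~\cite{P2}.

\begin{defn}
  A \emph{$\Sigma$-module} is a nonzero $U_\Sigma$-module
  $N=\bigoplus_{\nu\in Q}N_{\mu-\nu}$ with finite dimensional weight
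  spaces. As $N_{\mu-\nu}=F^\nu N_\mu$, they all have the same
  dimension, the \emph{degree} of $N$. We call $N$
  \emph{$\Sigma$-simple} if it is simple over $U_\Sigma$. The
  \emph{twist} $N^b$ is the space $N$ with $u$ acting as $\phi_b(u)$.
\end{defn}

Twisting preserves $\Sigma$-simplicity. The subspaces $N_{\mu-\nu}$
are also the weight spaces of $N^b$, and we keep these labels for
them.

\begin{lemma}\label{lem:examples}
  \begin{enumerate}
  \item A simple torsion free module is a $\Sigma$-simple
    $\Sigma$-module.
  \item Suppose that $1\in A(\lambda)$ and that the multiplicities of
    $L(\lambda)$ are at most $D$. Then $L(\lambda)_\Sigma$ is a
    $\Sigma$-simple $\Sigma$-module of degree at most $D$ containing
    $L(\lambda)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The maps $E_{\beta_j}$ and $F_{\beta_j}$ are injections in
  opposite directions between finite dimensional weight spaces. Hence
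  they are bijective.

  (2) By Lemma~\ref{lem:ore} a root vector is either injective or
  locally nilpotent on $L(\lambda)$. So $F_1$ is injective by (F3).
  Let $j>1$. Then $E_{\beta_j}$ kills $F_1^kv_\lambda\ne0$ for weight
  reasons. The number $\alpha_1^\vee(\beta_j)$ is the coefficient of
  $\alpha_1$ in $\beta_j$. It is positive, since $j$ is joined to $1$
  by a path with decreasing labels. For large $k$ the eigenvalue
  $\lambda(K_{\beta_j})q^{-k(\alpha_1|\beta_j)}$ is therefore not in
  $\pm q^\N$, and (F3) shows that $F_{\beta_j}$ is injective. Thus
  $L(\lambda)\subset L(\lambda)_\Sigma$. The other claims follow
  because any finite dimensional subspace of $L(\lambda)_\Sigma$ is
  carried into $L(\lambda)$ by some $F^\nu$.
\end{proof}

\begin{lemma}\label{lem:simple}
  Let $N$ be a $\Sigma$-module and $\mu$ one of its weights.
  \begin{enumerate}
  \item The characteristic polynomial of $C_\beta$ on $N_{\mu+k\beta}$
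    is independent of $k\in\Z$.
  \item If $N$ is $\Sigma$-simple and $P\ne0$ is a $U$-submodule, then
    $N\cong P_\Sigma$, and there is a $\nu_0$ such that
    $N_{\mu-\nu}\subset P$ for all $\nu\in\nu_0+\N\Sigma$. In
    particular, finitely many nonzero $U$-submodules have nonzero
    intersection.
  \item If $N$ is $\Sigma$-simple and the Chevalley generators act
    injectively, then $N$ is a simple torsion free $U$-module.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Square matrices $XY$ and $YX$ have the same characteristic
  polynomial. Apply this to $F_\beta E_\beta$ on $N_{\mu+k\beta}$ and
  $E_\beta F_\beta$ on $N_{\mu+(k+1)\beta}$, and use~\eqref{eq:cas}.

  (2) The natural map $P_\Sigma\to N$ is injective and nonzero, hence
  bijective. Clearing denominators in a basis of $N_\mu$ gives
  $F^{\nu_0}N_\mu\subset P$ for some $\nu_0$.

  (3) The Chevalley generators are bijections between weight spaces,
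  so $N$ is simple by (2). By (1) and~\eqref{eq:cas},
  $F_\beta E_\beta$ is invertible on $N_{\mu+k\beta}$ for all but
  finitely many $k$. So neither $E_\beta$ nor $F_\beta$ is locally
  nilpotent, and both are injective by Lemma~\ref{lem:ore}.
\end{proof}

\section{Determinants and walls}\label{sec:walls}

In this section $N$ is a $\Sigma$-module of degree $d$ with a chosen
weight $\mu$. The symbol $\doteq$ means equality up to a nonzero
constant.

\begin{defn}
  For $u\in U$ homogeneous of degree $\xi$, define the Laurent
  polynomial
  \[
    \delta_u(b)=\det\bigl(\phi_b(F^\xi u)|_{N_\mu}\bigr),\qquad b\in\T.
  \]
  Put $t_i=\delta_{F_iE_i}$.
\end{defn}

By~\eqref{eq:phi},
\begin{equation}\label{eq:ker}
  \text{$u$ has a nonzero kernel on the subspace $N_{\mu-\nu}$ of $N^b$}
  \iff\delta_u(q^\nu b)=0 .
\end{equation}
If $v$ has degree $\eta$, then
$F^{\xi+\eta}uv\doteq\phi_{q^{-\eta}}(F^\xi u)\,F^\eta v$. Hence
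\begin{equation}\label{eq:mult}
  \delta_{uv}(b)\doteq\delta_u(q^{-\eta}b)\,\delta_v(b),
  \qquad\text{in particular}\quad
  t_i(b)\doteq\delta_{F_i}(q^{-\alpha_i}b)\,\delta_{E_i}(b).
\end{equation}
Let $\chi_i(b)=q_i\mu(K_i)b^{-d_i\alpha_i^\vee}$ be the scalar by which
$\phi_b(q_iK_i)$ acts on $N_\mu$. Choose $c_i\in\C^*$ with
$c_i^{d_i}=q_i\mu(K_i)$, and define an involution $\sigma_i$ of $\T$ by
\[
  \sigma_i(b)=\bigl(c_ib^{-\alpha_i^\vee}\bigr)^{\alpha_i}b,
  \qquad\text{that is,}\qquad
  \sigma_i(b)^h=c_i^{h(\alpha_i)}b^{s_ih}.
\]

\begin{lemma}\label{lem:t}
  Let $\kappa_1,\dots,\kappa_d$ be the eigenvalues of $\phi_b(C_i)$ on
  $N_\mu$. Then
  \begin{equation}\label{eq:t}
    (q_i-q_i\inv)^{2d}\,t_i(z^{\alpha_i}b)=\prod_{s=1}^d
    \bigl(\kappa_s-z^{-2d_i}\chi_i(b)-z^{2d_i}\chi_i(b)\inv\bigr).
  \end{equation}
  So $t_i(z^{\alpha_i}b)$ has exactly $4d_id$ zeros $z\in\C^*$, counted
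  with multiplicity, and $\delta_{E_i},\delta_{F_i}\neq0$. Moreover
  $t_i$ is invariant under $\sigma_i$, and under
  $b\mapsto\zeta^{\alpha_i}b$ if $\zeta^{2d_i}=1$.
\end{lemma}
\begin{proof}
  By~\eqref{eq:phi} and Lemma~\ref{lem:simple}(1) for $N^b$, the
  characteristic polynomial of $\phi_{z^{\alpha_i}b}(C_i)$ on $N_\mu$
  is the same for all $z\in q^\Z$, hence for all $z$. Now
  \eqref{eq:t} follows from~\eqref{eq:cas}. The right hand side takes
  the same value as at $z=1$ if $z^{2d_i}=1$ or $z^{d_i}=\chi_i(b)$.
  This gives the two symmetries.
\end{proof}

For primitive $h\in Q^*$ and $c\in\C^*$ let
$H(h,c)=\{b\in\T\mid b^h=c\}$. This is an irreducible hypersurface.
The next lemma is the key step.

\begin{lemma}\label{lem:walls}
  Let $u$ be a Chevalley generator of degree $\xi$, and $H$ an
  irreducible component of the zero set of $\delta_u$. Then $H=H(h,c)$
  for some $c$ and some primitive $h$ with $h(\xi)>0$. Furthermore:
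  \begin{enumerate}
  \item $h$ is positive on at most one simple root and negative on at
    most one.
  \item If $v$ is any Chevalley generator with $h(\deg v)>0$, then
    $\delta_v$ vanishes on $H(h,q^kc)$ for some $k\in\Z$.
  \item $h(\beta)\ge0$ for all $\beta\in\Sigma$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $S=\{\nu\in Q\mid q^\nu H=H\}$. If a nonzero multiple of $\nu$
  lies in $S$, then $z^\nu H=H$ for infinitely many $z$, hence for all
  $z$. So $Q/S$ is torsion free. It is nonzero since $q^Q$ is dense.
  For a Laurent polynomial $f\ne0$ consider the finite sums
  \[
    m(f)=\sum_{\nu\in Q/S}\ord_{q^\nu H}(f)\in\N,\qquad
    m'(f)=\sum_{\nu\in Q/S}\ord_{q^\nu H}(f)\,\nu\in Q/S .
  \]
  Both are additive on products. Replacing $f(b)$ by $f(q^{-\eta}b)$
  adds $m(f)\eta$ to $m'(f)$. For $i\ne j$ the relation
  $E_iF_j=F_jE_i$ and~\eqref{eq:mult} give
  \[
    \delta_{E_i}(q^{\alpha_j}b)\,\delta_{F_j}(b)\doteq
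    \delta_{F_j}(q^{-\alpha_i}b)\,\delta_{E_i}(b).
  \]
  Write $e_i=m(\delta_{E_i})$ and $f_j=m(\delta_{F_j})$. Applying $m'$
  we get
  \begin{equation}\label{eq:key}
    e_i\alpha_j+f_j\alpha_i=0\quad\text{in }Q/S\qquad(i\ne j).
  \end{equation}

  Suppose $u=E_i$; the case $u=F_i$ is symmetric. Then $e_i>0$, so
  $Q/S$ has rank one and $\alpha_i\notin S$ by~\eqref{eq:key}. Thus
  $S=\ker h$ for a primitive $h$ with $h(\alpha_i)>0$. The $z^\nu$ with
  $\nu\in S$ stabilize $H$ and generate the subtorus $H(h,1)$.
  Therefore $H$ is a coset $H(h,c)$.

  For $j\ne i$, \eqref{eq:key} shows that $h(\alpha_j)\le0$, with
  strict inequality exactly when $f_j>0$. If $f_j>0$, then
  \eqref{eq:key} for the pairs $(k,j)$ gives $h(\alpha_k)\ge0$ for all
  $k\ne j$. This proves (1) and (2).

  Let $\beta\in\Sigma$ and $r\in\N$. By Lemma~\ref{lem:ore} we have
  $u^kF_\beta^r\in Uu$ for some $k$. By~\eqref{eq:mult}, $\delta_u$
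  then divides
  $\delta_{u^kF_\beta^r}(b)\doteq
  \prod_{l=0}^{k-1}\delta_u(q^{r\beta-l\xi}b)$.
  So $\delta_u$ vanishes on $H(h,q^{rh(\beta)-lh(\xi)}c)$ for some
  $l\ge0$. If $h(\beta)$ were negative, this exponent would tend to
  $-\infty$ with $r$, and the zero set of $\delta_u$ would have
  infinitely many components. This proves (3).
\end{proof}

\begin{defn}
  The hypersurfaces $H$ of Lemma~\ref{lem:walls} are the \emph{walls}
  of $N$. For primitive $h\in Q^*$ put
  \[
    \Omega_h=\{c\in\C^*\mid
      H(h,q^kc)\text{ is a wall for some }k\in\Z\}.
  \]
  Let $\cH$ be the set of $h$ with $\Omega_h\ne\emptyset$, and $\cH^+$
  the set of $h\in\cH$ which are nonnegative on $\Sigma$.
\end{defn}

Clearly $\Omega_{-h}=\Omega_h\inv$. The set $\cH$ is finite, and it is
nonempty by Lemma~\ref{lem:t}. By Lemma~\ref{lem:walls}(3) it is the
disjoint union of $\cH^+$ and $-\cH^+$. Twisting $N$ or changing $\mu$
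translates the walls and does not change $\cH$. Since
$\beta_j\in\alpha_j+\sum_{i<j}\N\alpha_i$, we also have:
\begin{equation}\label{eq:first}
  \text{for $h\in\cH^+$, the first nonzero term of
  $h(\alpha_1),\dots,h(\alpha_n)$ is positive.}
\end{equation}

\begin{prop}\label{prop:walls}
  Let $b\in\T$ and let $u$ be a Chevalley generator.
  \begin{enumerate}
  \item $u$ has a nonzero kernel on $N^b$ if and only if there is an
    $h\in\cH^+$ with $h(\deg u)>0$ and $b^h\in\Omega_h$.
  \item There is a constant $R$ such that, if this kernel contains a
    nonzero vector of $N_{\mu-\nu}$, then $|h(\nu)|\le R$ for some $h$
    as in (1).
  \item $\Omega_{s_ih}=c_i^{-h(\alpha_i)}\Omega_h$ for all $i$ and all
    primitive $h$. In particular $\cH$ is $W$-stable.
  \end{enumerate}
\end{prop}
\begin{proof}
  If $u$ kills a nonzero vector of $N_{\mu-\nu}$, then
  by~\eqref{eq:ker} and Lemma~\ref{lem:walls} we have
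  $q^{h(\nu)}b^h=c$ for one of finitely many walls $H(h,c)$ with
  $h\in\cH^+$ and $h(\deg u)>0$. This proves (2) and half of (1). The
  other half follows from Lemma~\ref{lem:walls}(2) and~\eqref{eq:ker},
  because $h(Q)=\Z$.

  In (3) we may assume $h(\alpha_i)\ne0$. By Lemma~\ref{lem:walls}(2)
  and~\eqref{eq:mult}, $c\in\Omega_h$ if and only if $t_i$ vanishes on
  some $H(h,q^kc)$. The same applies to $s_ih$. Finally $\sigma_i$
  preserves $t_i$ and maps $H(h,c)$ onto
  $H(s_ih,c_i^{-h(\alpha_i)}c)$.
\end{proof}

\section{Reduction to types A, B and C}\label{sec:types}

\begin{defn}
  A numbering is \emph{standard} if the Dynkin diagram is the path
  $\alpha_1,\dots,\alpha_n$ and only the bond between $\alpha_1$ and
  $\alpha_2$ may be multiple. If this bond is double, we say that the
  numbering has type $B$ when $\alpha_1$ is short and type $C$ when
  $\alpha_1$ is long. Thus $\mathfrak{so}_5=\mathfrak{sp}_4$ has one
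  standard numbering of each type.

  For a standard numbering define $\epsilon_n,\dots,\epsilon_0\in Q^*$
  by letting $\epsilon_n(\nu)$ be the coefficient of $\alpha_n$ in
  $\nu$ and $\epsilon_{k-1}=s_k\epsilon_k$. Put
  $\Gamma=\{z\in\C^*\mid z^{d_n}\in\pm q_n^\Z\}$.
\end{defn}

The only nonzero values of $\epsilon_1,\dots,\epsilon_n$ on simple
roots are
\[
  \epsilon_1(\alpha_1)>0,\qquad
  \epsilon_k(\alpha_k)=1,\qquad
  \epsilon_{k-1}(\alpha_k)=-1\qquad(2\le k\le n).
\]
We have $b^{\epsilon_k}=b_k$ for $k\ge2$. In type $G_2$ we have
$\epsilon_0(\alpha_2)=a_{12}a_{21}-1=2$. In the other types
$\epsilon_1(\alpha_1)=d_1$, the set
$\{\pm\epsilon_0,\dots,\pm\epsilon_n\}$ is $W$-stable, and the
remaining data are as follows.
\begin{equation}\label{eq:table}
  \begin{array}{c|c|c|c|c}
    &d_1&\epsilon_0&b^{\epsilon_1}&\Gamma\\ \hline
    A&1&-(\epsilon_1+\dots+\epsilon_n)&b_1&\pm q^\Z\\
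    B&1&-\epsilon_1&b_1b_2\cdots b_n&\pm q^\Z\cup\pm\sqrt{-1}\,q^\Z\\
    C&2&-\epsilon_1&b_1^2b_2\cdots b_n&\pm q^\Z
  \end{array}
\end{equation}

\begin{lemma}\label{lem:dynkin}
  For a simple torsion free module $M$, the set $\cH$ does not depend
  on the numbering used to define $\Sigma$. There is a standard
  numbering with $\epsilon_n\in\cH$. In type $A$ every standard
  numbering has this property.
\end{lemma}
\begin{proof}
  The coefficients of $t_i$ in the basis $(b^h)_{h\in Q^*}$ are
  determined by the values $t_i(q^\nu)=\det(F_iE_i|_{M_{\mu-\nu}})$. A
  primitive $h$ lies in $\cH$ exactly when some $b^h-c$ with
  $c\in\C^*$ divides some $t_i$. This proves the first claim.

  Being nonempty and $W$-stable, $\cH$ has a dominant element. By
  Lemma~\ref{lem:walls}(1) this element is $1$ on one simple root and
  $0$ on the others. Call the root $\alpha_n$ and the element
  $\epsilon_n$. Suppose we have found a path $\alpha_n,\dots,\alpha_k$
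  with simple bonds, where $k>1$, such that only $\alpha_k$ has
  neighbours off the path. Then $h=s_k\cdots s_n\epsilon_n\in\cH$
  takes the value $-1$ on $\alpha_k$, and the value
  $-\alpha_k^\vee(\alpha)$ on each simple root $\alpha$ off the path.
  By Lemma~\ref{lem:walls}(1), $\alpha_k$ has just one neighbour off
  the path. Call it $\alpha_{k-1}$. If the new bond is simple, we
  continue. If it is multiple, then $s_{k-1}h$ takes the positive value
  $a_{k,k-1}a_{k-1,k}-1$ on $\alpha_k$. It would also be positive on
  any other neighbour of $\alpha_{k-1}$, so the diagram ends here. The
  resulting numbering is standard.

  In type $A$, reversing the numbering replaces $\epsilon_n$ by
  $-\epsilon_0\in\cH$.
\end{proof}

For the rest of this section $\Sigma$ comes from a standard numbering.
By~\eqref{eq:first} and Lemma~\ref{lem:walls}(1),
\begin{equation}\label{eq:last}
  h\in\cH^+\text{ and }h(\alpha_n)>0\quad\Longrightarrow\quad
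  h=\epsilon_n .
\end{equation}

\begin{lemma}\label{lem:count}
  Let $N$ be a $\Sigma$-simple $\Sigma$-module with
  $\epsilon_n\in\cH$. Then $\g$ is not of type $G_2$, and
  $\cH^+=\{-\epsilon_0,\epsilon_1,\dots,\epsilon_n\}$. If $n\ge2$, then
  $\Omega_{\epsilon_n}$ is a single coset of $\Gamma$.
\end{lemma}
\begin{proof}
  The case $n=1$ is trivial, so let $n\ge2$. By~\eqref{eq:last},
  $\delta_{E_n}$ is a monomial times a polynomial $p(b_n)$. Take
  $c\in\Omega_{\epsilon_n}$ and $b\in\T$ with $b_n=c$. The
  $E_n$-torsion of $N^b$ is nonzero by
  Proposition~\ref{prop:walls}(1). By Lemma~\ref{lem:simple}(2), some
  $E_n^k$ kills a whole weight space $N_{\mu-\nu}$ of $N^b$. The
  $d\times d$ matrix that defines $\delta_{E_n^k}$ is then zero at
  $q^\nu b$, so its determinant vanishes there to order at least $d$.
  Up to a monomial this determinant is
  $\prod_{l=0}^{k-1}p(q^{-l}b_n)$. Hence $p$ has at least $d$ roots in
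  $cq^\Z$. Here and below we count with multiplicity.

  Now apply the symmetries of Lemma~\ref{lem:t}. The group $\Gamma$ is
  the disjoint union of the $2d_n$ cosets $\zeta q^\Z$ with
  $\zeta^{2d_n}=1$. So $t_n$ has at least $2d_nd$ factors
  $b^{\epsilon_n}-c'$ with $c'\in c\Gamma$. Applying $\sigma_n$ gives
  equally many factors $b^{\epsilon_{n-1}}-c''$. On the other hand,
  each irreducible factor of $t_n$ has a zero on the curve
  $z\mapsto z^{\alpha_n}$ by Lemma~\ref{lem:walls}, and $t_n$ has only
  $4d_nd$ zeros there. So we have found all the factors.

  By Lemma~\ref{lem:walls}(2) it follows that
  $\Omega_{\epsilon_n}=c\Gamma$, and that $\pm\epsilon_n$ and
  $\pm\epsilon_{n-1}$ are the only $h\in\cH$ with $h(\alpha_n)\ne0$.
  This rules out $G_2$, where $\epsilon_0(\alpha_2)=2$. Every nonzero
  $h$ has a $W$-conjugate that is nonzero on $\alpha_n$. Hence
  $\cH=\{\pm\epsilon_0,\dots,\pm\epsilon_n\}$, and~\eqref{eq:first}
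  determines the signs in $\cH^+$.
\end{proof}

\section{Classification of admissible simple highest weight modules}
\label{sec:hw}

Whenever $N=L(\lambda)_\Sigma$ we choose $\mu=\lambda$, so that
$c_i^{d_i}=q_i\lambda(K_i)$.

\subsection{Preliminaries}

\begin{lemma}\label{lem:reflect}
  Take any numbering. Suppose that $1\in A(\lambda)$ and that the
  multiplicities of $L(\lambda)$ are at most $D$. Let
  $b=c_1^{\alpha_1}$. Then $v_\lambda$ is a singular vector of weight
  $s_1.\lambda$ in $(L(\lambda)_\Sigma)^b$, and the multiplicities of
  $L(s_1.\lambda)$ are at most $D$.
\end{lemma}
\begin{proof}
  The weight is given by~\eqref{eq:phi}. The elements $F_1$, $C_1$ and
  $E_j$ $(j>1)$ commute with $F_1$, so $\phi_b$ fixes them. Since
  $\chi_1(b)=\chi_1(1)\inv$, formula~\eqref{eq:cas} gives
  $F_1\phi_b(E_1)v_\lambda=F_1E_1v_\lambda=0$. So $v_\lambda$ is
  singular in the twist. The bound follows from
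  Lemma~\ref{lem:examples}(2).
\end{proof}

In the next definition and in Sections~\ref{sec:osc}
and~\ref{sec:nec}, the numbering is standard of type $A$, $B$ or $C$.

\begin{defn}\label{def:basic}
  A weight $\lambda$ is \emph{basic} if $\lambda(K_i)\in\pm q_i^\N$ for
  $i=2,\dots,n$ and
  \[
    \begin{array}{lll}
      \text{in type $A$:}&\lambda(K_1)\notin\pm q^\N;\\
      \text{in type $B$:}&\lambda(K_1)\in\pm\sqrt{-1}\,q^\Z,
        &q^2\lambda(K_1^2K_2)\in\pm q^{2\N};\\
      \text{in type $C$:}&\lambda(K_1)\in\pm q^{1+2\Z},
        &q^2\lambda(K_1K_2)\in\pm q^{\N}.
    \end{array}
  \]
\end{defn}

Put $\Gamma_1=\pm q_1^\Z$. In types $B$ and $C$ this is a subgroup of
index two in $\Gamma$, and the two displayed conditions say that
$\lambda(K_1)\in\Gamma\setminus\Gamma_1$ and
$2\notin A(s_1.\lambda)$. The basic weights of type $C$ are those
of~\cite[Theorem~8.17]{P2}. They include the weights
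in~\cite[Corollary~8.18, Theorem~10.7]{P2}, where the condition is
printed without the shift by $\rho$.

\subsection{Oscillator representations}\label{sec:osc}

\begin{prop}\label{prop:exist}
  If $\lambda$ is basic, then $L(\lambda)$ is admissible.
\end{prop}
\begin{proof}
  Write $[k]=(q_n^k-q_n^{-k})/(q_n-q_n\inv)$. On $\C[X_1,\dots,X_n]$,
  with monomial basis $X^r$, $r\in\N^n$, define
  $\partial_iX^r=[r_i]X^r/X_i$ and
  \begin{gather*}
    E_i=X_{i-1}\partial_i,\qquad F_i=X_i\partial_{i-1},\qquad
    K_iX^r=q_n^{r_{i-1}-r_i}X^r\qquad(i\ge2),\\
    E_1X^r=g\,\partial_1^{d_1}X^r,\qquad F_1=X_1^{d_1},\qquad
    K_1X^r=\kappa X^r.
  \end{gather*}
  Here $g$ and $\kappa$ are as follows, with $|r|=\sum r_i$ and
  $x=\lambda(K_1)$.
  \[
    \begin{array}{c|c|c}
      &g&\kappa\\ \hline
      A&(xq^{1-|r|}-x\inv q^{|r|-1})/(q-q\inv)&xq^{-r_1-|r|}\\
      B&\sqrt{-1}\,(q+q\inv)/(q-q\inv)&\sqrt{-1}\,q^{-2r_1-1}\\
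      C&-(q+q\inv)^{-2}&q^{-2r_1-1}
    \end{array}
  \]
  The $K_j$ conjugate $E_i$ and $F_i$ by the required scalars. For
  $i\ne j$ the operators $E_i$ and $F_j$ commute, because no pair
  $X_k,\partial_k$ occurs in their product and $F_2,\dots,F_n$
  preserve $|r|$. The relation
  $[E_i,F_i]=(K_i-K_i\inv)/(q_i-q_i\inv)$ amounts to
  $[k+1][l]-[k][l+1]=[l-k]$ if $i\ge2$. The same identity, with
  $xq^{-|r|}$ in place of $q^l$, covers $i=1$ in type $A$. For $i=1$ in
  types $B$ and $C$ one uses, respectively,
  \[
    [k+1]-[k]=\frac{q^{2k+1}+q^{-2k-1}}{q+q\inv},\qquad
    [k+2][k+1]-[k][k-1]=[2][2k+1].
  \]
  So we have a module over the algebra $\widetilde U$ defined by all
  relations of $U$ except the Serre relations. Distinct monomials have
  distinct weights, and $1$ is a singular vector, say of weight
  $\omega$. The algebra $\widetilde U$ has a triangular decomposition,
  so it has only one simple module of highest weight $\omega$, namely
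  $L(\omega)$. Hence $L(\omega)$ is a quotient of $\widetilde U\cdot1$
  and has one dimensional weight spaces.

  If $A(\lambda_0)=\emptyset$, then $L(\omega\lambda_0)$ is a
  subquotient of $L(\omega)\otimes L(\lambda_0)$. Its multiplicities
  are therefore at most $\dim L(\lambda_0)<\infty$. In type $A$,
  $\lambda$ has this form with $\lambda_0(K_1)=1$. In types $B$ and $C$
  write $\lambda(K_1)=\pm\omega(K_1)q_1^k$ with $k\in\Z$. If $k\ge0$,
  then $\lambda$ has this form. If $k<0$, then $s_1.\lambda$ does,
  since $(s_1.\lambda)(K_1)=\pm\omega(K_1)q_1^{1-d_1-k}$. In this case
  we apply Lemma~\ref{lem:reflect} to $s_1.\lambda$.
\end{proof}

\begin{rem}\label{rem:error}
  In type $B_n$ the module $L(\omega)$ is infinite dimensional and has
  one dimensional weight spaces, contrary
  to~\cite[Lemma~8.8, Theorem~8.16]{P2}. The proof of that lemma passes
  from $\lambda(K_1)^2\in\pm q^{2\Z}$ to $\lambda(K_1)\in\pm q^\Z$,
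  and so loses the values $\pm\sqrt{-1}\,q^\Z$.
\end{rem}

\subsection{The walls of a highest weight module}\label{sec:nec}

\begin{prop}\label{prop:nec}
  Let $L(\lambda)$ be admissible with $A(\lambda)=\{1\}$, and put
  $N=L(\lambda)_\Sigma$.
  \begin{enumerate}
  \item All Chevalley generators are injective on $N^b$ if and only if
    $b^{\epsilon_k}\notin\Gamma$ for $k=1,\dots,n$ and, in type $A$,
    $b_1\cdots b_n\notin\lambda(K_1)\Gamma$.
  \item The weight $\lambda$ is basic.
  \end{enumerate}
\end{prop}
\begin{proof}
  (1) If $n=1$, then $d=1$. By~\eqref{eq:t} the zeros of $t_1$ are
  $\pm1$ and $\pm q\lambda(K_1)$, and~\eqref{eq:ker} gives the claim.

  Let $n\ge2$. As $E_nv_\lambda=0$, Proposition~\ref{prop:walls}(1)
  and~\eqref{eq:last} give $1\in\Omega_{\epsilon_n}$. So
  Lemma~\ref{lem:count} applies, and $\Omega_{\epsilon_n}=\Gamma$. We
  have $c_2,\dots,c_n\in\Gamma$ because $A(\lambda)=\{1\}$. By
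  Proposition~\ref{prop:walls}(3),
  \[
    \Omega_{\epsilon_1}=\dots=\Omega_{\epsilon_n}=\Gamma,\qquad
    \Omega_{-\epsilon_0}=c_1\Gamma .
  \]
  In type $A$ we have $b^{-\epsilon_0}=b_1\cdots b_n$ and
  $c_1\Gamma=\lambda(K_1)\Gamma$. In the other types
  $-\epsilon_0=\epsilon_1$. Now use Proposition~\ref{prop:walls}(1).

  (2) Only types $B$ and $C$ need proof. There $\epsilon_1$ is the only
  element of $\cH^+$ that is positive on $\alpha_1$. In the twist of
  Lemma~\ref{lem:reflect}, $E_1$ kills every
  $F_2^kv_\lambda\in N_{\lambda-k\alpha_2}$. Since
  $\epsilon_1(k\alpha_2)=-k$, these vectors vanish for large $k$ by
  Proposition~\ref{prop:walls}(2). So $2\notin A(s_1.\lambda)$ by (F3).

  Next take $\nu$ with $N_{\lambda-\nu}\subset L(\lambda)$, and put
  $\chi=\chi_1(q^\nu)\in\lambda(K_1)q_1^\Z$. An eigenvector of $C_1$ in
  $N_{\lambda-\nu}$ is carried by some $E_1^k$ to a nonzero vector
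  killed by $E_1$. By~\eqref{eq:cas} its eigenvalue is
  $q_1^{2k}\chi+q_1^{-2k}\chi\inv$. Thus~\eqref{eq:t} gives
  \[
    t_1(z^{\alpha_1}q^\nu)=0\quad\Longrightarrow\quad
    z^{d_1}\in\Gamma_1\cup\lambda(K_1)\Gamma_1 .
  \]
  If $t_1$ vanishes on $H(\epsilon_1,c)$, then any $z$ with
  $z^{d_1}=cq^{-\epsilon_1(\nu)}$ is such a zero. As
  $\Omega_{\epsilon_1}=\Gamma$, we can choose $c$ in any coset of
  $q^\Z$ in $\Gamma$. As $\epsilon_1(\beta_2)=1$,
  Lemma~\ref{lem:simple}(2) lets us choose the parity of
  $\epsilon_1(\nu)$. So we can arrange that
  $z^{d_1}\in\Gamma\setminus\Gamma_1$, using $c$ in type $B$ and $\nu$
  in type $C$. Hence $\lambda(K_1)\in\Gamma\setminus\Gamma_1$.
\end{proof}

\subsection{Arbitrary highest weights}

The following theorem is not used in Section~\ref{sec:main}.

\begin{thm}\label{thm:adm}
  Infinite dimensional admissible modules $L(\lambda)$ exist only in
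  types $A$, $B$ and $C$. In types $B$ and $C$ they are the
  $L(\lambda)$ with $\lambda$ basic for a standard numbering. In type
  $A$, choose $l_0,\dots,l_n\in\C^*$ with $l_{i-1}/l_i=q\lambda(K_i)$.
  Then $L(\lambda)$ is admissible if and only if one term of this
  sequence can be deleted so that each remaining term divided by the
  next lies in $\pm q^{\Z_{>0}}$.
\end{thm}
\begin{proof}
  Let $L(\lambda)$ be admissible and infinite dimensional. Define
  $\Sigma$ by a numbering that starts at a node of $A(\lambda)$, and
  put $N=L(\lambda)_\Sigma$. The sets $\Omega_h$ are countable, so some
  twist of $N$ is simple and torsion free by
  Proposition~\ref{prop:walls}(1) and Lemma~\ref{lem:simple}(3). By
  Lemmas~\ref{lem:dynkin} and~\ref{lem:count},
  $\cH=\{\pm\epsilon_0,\dots,\pm\epsilon_n\}$ for a standard numbering
  of type $A$, $B$ or $C$. We keep $\Sigma$, but label the nodes in the
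  standard way. Let $p$ be the label of the starting node.

  Let $k$ run through $1,\dots,n$, together with $0$ in type $A$.
  By~\eqref{eq:first}, $\cH^+$ consists of the $\epsilon_k$ with
  $k\ge p$ and the $-\epsilon_k$ with $k<p$. If $F_j$ has a nonzero
  kernel on $N$, then $j\notin A(\lambda)$ by
  Lemma~\ref{lem:simple}(2) and (F3). We now apply
  Proposition~\ref{prop:walls}(1) to the $E_i$, which all kill
  $v_\lambda$, and then to the $F_j$.

  In types $B$ and $C$, some $h\in\cH^+$ is positive on $\alpha_1$, so
  $p=1$. Then $1\in\Omega_{\epsilon_k}$ for all $k$, whence
  $A(\lambda)=\{1\}$. Propositions~\ref{prop:nec} and~\ref{prop:exist}
  finish these types.

  In type $A$ we get $1\in\Omega_{\epsilon_k}$ for all $k\ne p-1,p$,
  and for at least one of $k=p-1,p$. Reversing the labels if
  necessary, assume this holds for $k=p$. Then
  $A(\lambda)\subset\{p-1,p\}$. In particular, for any admissible
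  $L(\lambda')$, two distinct nodes of $A(\lambda')$ are adjacent. Note
  that passing to $s_p.\lambda$ exchanges $l_{p-1}$ and $l_p$.

  Suppose $A(\lambda)=\{p\}$. If $p=1$ delete $l_0$, and if $p=n$
  delete $l_n$. Otherwise, as $L(s_p.\lambda)$ is admissible by
  Lemma~\ref{lem:reflect}, $A(s_p.\lambda)$ omits $p-1$ or $p+1$.
  Delete $l_{p-1}$ or $l_p$ accordingly.

  Suppose $A(\lambda)=\{p-1,p\}$. Then
  $1\notin\Omega_{\epsilon_{p-1}}=c_p\inv\Omega_{\epsilon_p}$, so
  $b=c_p^{\alpha_p}$ satisfies
  $b^{\epsilon_p}\notin\Omega_{\epsilon_p}$. In $N^b$ the vectors
  $F_{p-1}^kv_\lambda$ are killed by $E_p$. They vanish for large $k$
  by Proposition~\ref{prop:walls}(2), in which $h$ must be
  $-\epsilon_{p-1}$. So $p-1\notin A(s_p.\lambda)$, and we delete
  $l_{p-1}$.

  For the converse, fix the remaining terms and let the deleted term
  $y$ vary. First suppose that its ratios with the other terms are not
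  in $\pm q^\Z$. With $y$ in front, the proof of
  Proposition~\ref{prop:exist} bounds the multiplicities independently
  of $y$. By Lemma~\ref{lem:reflect} the bound persists as $y$ is moved
  to any position. Finally, $\dim L(\lambda)_{\lambda-\nu}$ is the rank
  of the pairing $U^+_\nu\times U^-_{-\nu}\to\C v_\lambda$,
  $(e,f)\mapsto efv_\lambda$. Its entries are Laurent polynomials in
  $y$, so the bound holds for all $y$.
\end{proof}

\section{Classification of simple torsion free modules}\label{sec:main}

\begin{thm}\label{thm:main}
  Let $\g$ be simple and let $q\in\C^*$ not be a root of unity. If $U$
  has a simple torsion free module, then $\g$ is of type $A$, $B$ or
  $C$. For a standard numbering of one of these types the following
  hold.
  \begin{enumerate}
  \item Let $\lambda$ be basic and $b\in(\C^*)^n$. Then
    $(L(\lambda)_\Sigma)^b$ is simple and torsion free if and only if
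    \[
      \begin{array}{ll}
        \text{in type $A$:}&b_1,\dots,b_n\notin\pm q^\Z\ \text{ and }\
          \lambda(K_1)\inv b_1\cdots b_n\notin\pm q^\Z;\\
        \text{in type $B$:}&b_2^2,\dots,b_n^2\notin\pm q^{2\Z}\
          \text{ and }\ (b_1b_2\cdots b_n)^2\notin\pm q^{2\Z};\\
        \text{in type $C$:}&b_2,\dots,b_n\notin\pm q^\Z\ \text{ and }\
          b_1^2b_2\cdots b_n\notin\pm q^\Z.
      \end{array}
    \]
  \item Every simple torsion free module is isomorphic to one of these
    modules. For $\g=\mathfrak{so}_5=\mathfrak{sp}_4$ this means that
    it comes from the numbering of type $B$ or from the numbering of
    type $C$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Part (1) follows from Proposition~\ref{prop:exist},
  Proposition~\ref{prop:nec}(1), Lemma~\ref{lem:simple}(3) and the
  table~\eqref{eq:table}.

  Let $M$ be simple and torsion free, with a chosen weight $\mu$. By
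  Lemmas~\ref{lem:dynkin} and~\ref{lem:count} there is a standard
  numbering of type $A$, $B$ or $C$ with
  $\cH^+=\{-\epsilon_0,\epsilon_1,\dots,\epsilon_n\}$, and in type $A$
  we may prescribe it. Since $\epsilon_1,\dots,\epsilon_n$ are linearly
  independent, there is a $b\in\T$ with
  $b^{\epsilon_k}\in\Omega_{\epsilon_k}$ for $k=1,\dots,n$. By
  Proposition~\ref{prop:walls}(1), each of
  $E_1,\dots,E_n,F_2,\dots,F_n$ has a nonzero kernel on $M^b$. The
  intersection $P$ of their torsion submodules is nonzero by
  Lemma~\ref{lem:simple}(2). We show that $P$ contains a simple highest
  weight module.

  Let $0\ne v\in P\cap M_{\mu-\nu}$, and let $u$ be one of the
  generators just listed. Apply Proposition~\ref{prop:walls}(2) to the
  last nonzero vector among $v,uv,u^2v,\dots$. For $u=E_k$ with
  $k\ge2$ we get $\epsilon_k(\nu)\ge-R$. For $u=F_2$, or $u=E_1$ if
  $n=1$, we get $\epsilon_1(\nu)\ge-R$. Put
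  $\ell=\sum_{k=1}^nk\epsilon_k$. Then $\ell(\nu)$ is bounded below on
  $P$, and $\ell$ is positive on every simple root. So in any nonzero
  submodule of $P$, a weight vector with minimal $\ell(\nu)$ is
  singular.

  If $M_{\mu-\nu}$ contains a singular vector of $M^b$, then
  Proposition~\ref{prop:walls}(2) bounds
  $|\epsilon_2(\nu)|,\dots,|\epsilon_n(\nu)|$ and one of
  $|\epsilon_0(\nu)|,|\epsilon_1(\nu)|$. This leaves finitely many
  $\nu$. Choose a singular vector $v\in P$ with $\ell(\nu)$ maximal,
  and let $\lambda$ be its weight in $M^b$. A proper nonzero submodule
  of $Uv$ would contain a singular vector with a larger value of
  $\ell$. Hence $Uv\cong L(\lambda)$.

  This module is admissible, being contained in $M^b$. It is infinite
  dimensional because $F_1$ is injective. As $F_2,\dots,F_n$ are
  nilpotent on $v$, (F3) and (F4) give $A(\lambda)=\{1\}$. So $\lambda$
  is basic by Proposition~\ref{prop:nec}(2). Finally
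  $M^b\cong L(\lambda)_\Sigma$ by Lemma~\ref{lem:simple}(2), that is,
  $M\cong(L(\lambda)_\Sigma)^{b\inv}$.
\end{proof}

\begin{thebibliography}{FHW}

\bibitem[DK]{DK} C.~De Concini and V.~G. Kac,
  \emph{Representations of quantum groups at roots of $1$},
  Progr. Math. 92, Birkh\"auser, 1990, 471--506.

\bibitem[F]{F} S.~L. Fernando,
  \emph{Lie algebra modules with finite-dimensional weight spaces. I},
  Trans. Amer. Math. Soc. 322 (1990), 757--781.

\bibitem[FH]{FH} V.~Futorny and J.~T. Hartwig,
  \emph{On the consistency of twisted generalized Weyl algebras},
  arXiv:1103.4374.

\bibitem[FHW]{FHW} V.~Futorny, J.~Hartwig and E.~Wilson,
  \emph{Irreducible completely pointed modules of quantum groups of
  type $A$}, arXiv:1404.0305.

\bibitem[FL]{FL} V.~Futorny and X.~Liu,
  \emph{Dimension growth and Gelfand--Kirillov dimension of
  representations of quantum groups}, arXiv:2512.14385.

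\bibitem[HR]{HR} J.~T. Hartwig and D.~Rosso,
  \emph{Classification of twisted generalized Weyl algebras over
  polynomial rings}, arXiv:1903.12105.

\bibitem[H]{H} T.~Hayashi,
  \emph{$Q$-analogues of Clifford and Weyl algebras---spinor and
  oscillator representations of quantum enveloping algebras},
  Comm. Math. Phys. 127 (1990), 129--144.

\bibitem[J]{J} J.~C. Jantzen, \emph{Lectures on quantum groups},
  Grad. Stud. Math. 6, Amer. Math. Soc., 1996.

\bibitem[KO]{KO} A.~Kuniba and M.~Okado,
  \emph{Tetrahedron equation and quantum $R$ matrices for
  $q$-oscillator representations of $U_q(A^{(2)}_{2n})$,
  $U_q(C^{(1)}_n)$ and $U_q(D^{(2)}_{n+1})$}, arXiv:1311.4258.

\bibitem[M]{M} O.~Mathieu,
  \emph{Classification of irreducible weight modules},
  Ann. Inst. Fourier 50 (2000), 537--592.

\bibitem[P1]{P1} D.~H. Pedersen,
  \emph{Irreducible quantum group modules with finite dimensional
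  weight spaces. I}, arXiv:1504.07042.

\bibitem[P2]{P2} D.~H. Pedersen,
  \emph{Irreducible quantum group modules with finite dimensional
  weight spaces. II}, arXiv:1506.08011.

\end{thebibliography}

\end{document}
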